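\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\N}{\mathrm N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title{On prescribing several Sylow subgroups of a class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

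\begin{abstract}
By a theorem of Yahagi, every finite abelian $p$-group is the $p$-Sylow subgroup of the class group of a number field. We prescribe several Sylow subgroups of one class group. For a positive proportion of all pairs of primes $p,q$, every finite abelian $\{p,q\}$-group is the $\{p,q\}$-part of the class group of infinitely many number fields. For any $k$ and $b$, and for almost all sets of $k$ primes, every abelian group of order dividing $(p_1\cdots p_k)^b$ is the $\{p_1,\dots,p_k\}$-part of a class group. Our fields are cyclic over $\Q(i)$ and the results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $\Sigma$ a finite set of prime numbers. Write $\Cl_K(\Sigma)$ for the product of the $p$-Sylow subgroups, $p\in\Sigma$, of the class group $\Cl_K$. It is a classical open question whether every finite abelian group is a class group (see \cite{Perret}). A positive answer would imply, for each $\Sigma$, the statement
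\begin{equation}\label{eq:problem}
\text{every finite abelian $\Sigma$-group is isomorphic to $\Cl_K(\Sigma)$ for some $K$.}
\end{equation}
Yahagi \cite{Yahagi} proved \eqref{eq:problem} for $\Sigma=\{p\}$ in 1978. Ozaki \cite{Ozaki} later realized every finite $p$-group as a $p$-class tower group, and effective versions of his theorem are given in \cite{HMR} and \cite{Kim}. Results that allow several primes have weaker conclusions. They realize the group as a subgroup of a class group \cite{Cornell,MSW}, as a direct summand \cite{Sonn}, or as the class group of a ring of $S$-integers \cite{Perret}. To our knowledge the literature contains no case of \eqref{eq:problem} with $\#\Sigma\geq 2$.

\smallskip
The difficulty is easy to describe. One prescribes a $p$-class group by building a $p$-extension $K_p$ of a fixed field, where genus theory and Chebotarev's theorem give complete control at $p$. For $\Sigma=\{p,q\}$ one would like to take $K=K_pK_q$. But these tools say nothing about the $q$-class group of $K_p$, which survives in the compositum. So one needs to know that $q\nmid h_{K_p}$, and this for infinitely many fields $K_p$ of unbounded degree.

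\smallskip
Our results are as follows.

\begin{Theorem}\label{thm:two}
For $X$ large, at least $6\%$ of the pairs $(p,q)$ of distinct primes up to $X$ have the following property. For every finite abelian $\{p,q\}$-group $A$ and every sufficiently large $n$, there is a cyclic extension $K/\Q(i)$ of degree $(pq)^n$ with $\Cl_K(\{p,q\})\simeq A$.
\end{Theorem}

\begin{Theorem}\label{thm:many}
Fix $k\geq 2$ and $b\geq 1$. All but $O_{k,b}\big(X^{k-1/(4k^2)}\big)$ of the sets $\Sigma$ of $k$ primes up to $X$ have the following property. For every abelian group $A$ of order dividing $\prod_{p\in\Sigma}p^b$, there is a cyclic extension $K/\Q(i)$ with $\Cl_K(\Sigma)\simeq A$.
\end{Theorem}

Thus \eqref{eq:problem} holds for a positive proportion of two-element sets $\Sigma$. Sufficient conditions on the pair are listed in Theorem~\ref{thm:criterion}. The main one is that each prime be a primitive root modulo the square of the other. We do not prove \eqref{eq:problem} for all pairs. Nor do we prove it for any set of three primes, since the exceptional set in Theorem~\ref{thm:many} depends on $b$. Nothing is claimed about the Sylow subgroups outside $\Sigma$.

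\smallskip
Here is an outline of the proofs. Put $F=\Q(i)$ and fix a $\Z_p$-extension of $F$ ramified at a single prime $\p$, with layers $F_{p,n}$ cut out by characters $\chi_{p,n}$. We take $K_p$ to be the field cut out by $\psi\chi_{p,n}$, where $\psi$ is a tame character whose inertia groups are the cyclic factors of the desired $p$-group. Proposition~\ref{prop:genus} shows that the $p$-class group is the right one for \emph{every} large $n$. We are therefore free to let $n$ grow with $\psi$ fixed.

If $q$ is a primitive root modulo $p^2$ and divides $h_{K_p}$, then an elliptic unit of some subfield of $K_p$ is a $q$th power (Proposition~\ref{prop:unit}). The field cut out by $\psi$ itself, about which we know nothing, is not among these subfields. They are of two kinds.
\begin{itemize}
\item The layers $F_{p,m}$. Their elliptic units have height $O(\sqrt p\log p)$, uniformly in $m$, so a $q$th root would be too small to lie in an abelian extension of $F$ (Proposition~\ref{prop:untwisted}). Arguments of this kind for cyclotomic units are due to Horie \cite{Horie} and to Morisawa and Okazaki \cite{MO1,MO2}. We need a bound that is $o(p)$, because it must also be applied with $p$ and $q$ exchanged.
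\item The fields cut out by $\psi^{p^s}\chi_{p,n-s}$, with $s$ bounded. For large $n$ they are handled by a Washington-type theorem \cite{Washington}, namely Proposition~\ref{prop:twisted}. We prove it by Sinnott's method \cite{Sinnott}, which Lamplugh \cite{Lamplugh} carried over to CM elliptic curves.
\end{itemize}
For Theorem~\ref{thm:many} we use the same fields with $n$ bounded. A typical prime dividing one of their class numbers must divide it to a very high power, so there are few such primes.

\smallskip
The base field $\Q$ would not do. We need tame primes of norm $1$ modulo $p^a$ that are inert in the $\Z_p$-extension, and over $\Q$ there are none once $a\geq2$.

\medskip
{\bf Notations}

$\bullet$ $F=\Q(i)$ and $\OO=\Z[i]$. The ray class field modulo $\ff$ is $F(\ff)$. For odd $\ff\neq\OO$ we identify $\Gal(F(\ff)/F)$ with $(\OO/\ff)^\times/\mu_4$, so Galois characters may be evaluated on elements of $\OO$.

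$\bullet$ For each odd prime $p$ fix a prime $\p=(\varpi_p)$ of $F$ above it, with $\varpi_p=p$ if $p\equiv3\bmod 4$. The prime fixed above $q$ is $\q$.

$\bullet$ Define a surjection $\kappa_p:\OO_\p^\times\to\Z_p$ as follows. If $p\equiv1\bmod4$, then $\OO_\p=\Z_p$ and $\kappa_p(x)=p^{-1}\log x$. If $p\equiv3\bmod4$, write $p^{-1}\log x=y+zi$ with $y,z\in\Z_p$ and set $\kappa_p(x)=y+z$. In both cases, a rational integer $x$ prime to $p$ has $\kappa_p(x)\equiv0\bmod p$ exactly when $x^{p-1}\equiv1\bmod p^2$.

$\bullet$ For $n\geq1$, $\chi_{p,n}(x)=\exp(2\pi i\kappa_p(x)/p^n)$ is a character of order $p^n$ and conductor $\p^{n+1}$. It cuts out a field $F_{p,n}$, totally ramified at $\p$. A prime $(\lambda)\neq\p$ is inert in $F_{p,1}$, and then in every $F_{p,n}$, exactly when $\kappa_p(\lambda)\not\equiv0\bmod p$.

$\bullet$ $h_K$, $\Reg_K$, $w_K$ and $d_K$ are the class number, regulator, number of roots of unity and discriminant of $K$. The absolute logarithmic Weil height is $\hgt$, and $\ord_m(r)$ is the order of $r$ in $(\Z/m)^\times$.

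$\bullet$ $X$ is a large real number and $\PP$ is the set of primes in $(X^{9/10},X]$.

\section{Tools for the proofs}

\subsection{Diagonal extensions with prescribed $p$-class group}\label{sub:diagonal}

Let $p$ be odd and $A_p=\bigoplus_{j=1}^t\Z/p^{a_j}$, with all $a_j\geq1$. Let $p^a$ be the exponent of $A_p$. We allow $t=a=0$. Choose distinct primes $\fl_j=(\lambda_j)$ of $F$ with
\begin{equation}\label{eq:lambda}
\lambda_j\equiv\frac{1+pi}{1-pi}\mod p^{a+1}.
\end{equation}
The right side has norm $1$, and its logarithm is $2pi$ modulo $p^2$. Hence $\N\fl_j\equiv1\bmod p^a$ and $\fl_j$ is inert in $F_{p,1}$. Let $\psi_j$ be a ray class character modulo $\fl_j$ of order $p^{a_j}$, and put $\psi=\prod_j\psi_j$.

For $n>2a$, let $K_p$ be the field cut out by $\psi\chi_{p,n}$. It is cyclic of degree $p^n$ over $F$. Its subfields strictly containing $F$ are
\begin{equation}\label{eq:subfields}
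F_{p,m}\ \ (1\leq m\leq n-a)\quad\text{and the fields cut out by}\quad\psi^{p^s}\chi_{p,n-s}\ \ (0\leq s<a).
\end{equation}
In particular, a prime inert in $F_{p,1}$ has only one prime of $K_p$ above it.

Absorbing ramification in a diagonal subfield is an instance of Abhyankar's lemma, as in \cite{Cornell}. For $A_p=\Z/p$ and two tame primes, one inert in the extension ramified at the other, the analogue of the next result is the base case of the induction in \cite{HMR}.

\begin{prop}\label{prop:genus}
Let $B/F$ be a Galois extension of degree prime to $p$ with $p\nmid h_B$. Assume that each of $\p,\fl_1,\dots,\fl_t$ has only one prime of $B$ above it. Then the $p$-class group of $BK_p$ is isomorphic to $A_p$.
\end{prop}

\begin{proof}
Let $M$ be the compositum of $B$, $F_{p,n}$ and the fields cut out by the $\psi_j$. Each of these last $t+1$ fields is totally ramified over $F$ at its own prime and unramified elsewhere. Since the local degrees of $B/F$ are prime to $p$, we have
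$$\Gal(M/B)=\Gamma\times I_1\times\cdots\times I_t,$$
where $\Gamma\simeq\Z/p^n$ and $I_j\simeq\Z/p^{a_j}$ are the inertia groups above $\p$ and $\fl_j$. The subgroup $N=\Gal(M/BK_p)$ is the kernel of $\psi\chi_{p,n}$. It is the graph of a homomorphism $\prod_jI_j\to\Gamma[p^a]$ which is injective on each $I_j$. So $N\simeq A_p$, and $N$ meets every inertia group trivially. Thus $M$ lies in the Hilbert $p$-class field $H$ of $BK_p$.

Set $C=\Gal(H/BK_p)$ and let $\sigma$ generate $\Gal(BK_p/B)$. The commutator subgroup of $\Gal(H/B)$ is $(\sigma-1)C$. As $p\nmid h_B$, the abelianization of $\Gal(H/B)$ is generated by its $t+1$ inertia groups, which have orders $p^n,p^{a_1},\dots,p^{a_t}$. Its order is therefore at most $[M:B]$, and so
$$C/(\sigma-1)C=N.$$

There is a single prime of $BK_p$ above $\fl_j$, so its Frobenius $c_j\in C$ is fixed by $\sigma$. The image of $c_j$ in $N$ generates $D_j\cap N$, where $D_j\subset\Gal(M/B)$ is the decomposition group above $\fl_j$. Since $\fl_j$ is inert in $F_{p,n}$, the group $D_j$ contains an element whose $\Gamma$-component generates $\Gamma$. Raising it to the power $p^{n-a}$ kills its other components, because $n-a\geq a$. Hence $D_j\supset\Gamma[p^a]\times I_j$, and $D_j\cap N$ contains the part of the graph lying over $I_j$. The images of the $c_j$ therefore generate $N$.

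By Nakayama's lemma the $c_j$ generate $C$ over $\Z_p[\sigma]$. They are fixed by $\sigma$, so $(\sigma-1)C=0$ and $C=N$.
\end{proof}

\begin{coro}\label{coro:compositum}
Let $\Sigma$ be a finite set of odd primes and $A=\bigoplus_{p\in\Sigma}A_p$ a finite abelian $\Sigma$-group. For each $p\in\Sigma$ construct $K_p$ as above, and assume that
\begin{itemize}
\item[(i)] $\p$ and the primes $\fl_j$ used for $K_p$ are inert in $F_{q,1}$, for all $q\in\Sigma\setminus\{p\}$;
\item[(ii)] $p$ does not divide the class number of the compositum $B_p$ of the $K_q$, $q\in\Sigma\setminus\{p\}$.
\end{itemize}
Then the compositum $K$ of all the $K_p$ is cyclic over $F$, and $\Cl_K(\Sigma)\simeq A$.
\end{coro}

\begin{proof}
The $K_q/F$ are cyclic of pairwise coprime degrees. So $K/F$ is cyclic, and by (i) each of $\p,\fl_1,\dots,\fl_t$ has one prime of $B_p$ above it. Apply Proposition~\ref{prop:genus} with $B=B_p$.
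\end{proof}

\subsection{Elliptic units and class numbers}

Let $E$ be the curve $y^2=x^3-x$ over $F$. It has complex multiplication by $\OO$ and discriminant $64$. Set
$$\Theta=5^{-12}\,64^{24}\prod_{R\in E[5],\,R\neq0}(x-x(R))^{-6}\in F(E).$$
Fix an embedding of $\overline F$ in $\mathbb C$. Part (a) below is \cite[Theorem 7.4]{Rubin}. Part (b) is Kronecker's second limit formula; see \cite[II.2 and II.5.1]{deShalit}.

\begin{Fact}\label{Fact:units}
Let $\ff\neq\OO$ be an ideal prime to $10$.
\begin{itemize}
\item[(a)] If $P$ generates the $\OO$-module $E[\ff]$, then $\Theta(P)\in F(\ff)$, and $c\in(\OO/\ff)^\times$ sends $\Theta(P)$ to $\Theta(cP)$. The element $\Theta(P)$ is a unit outside $\ff$, and a global unit unless $\ff$ is a prime power.
\item[(b)] There is a generator $P_\ff$ such that, for every character $\chi$ of conductor $\ff$,
$$\sum_{\sigma\in\Gal(F(\ff)/F)}\overline\chi(\sigma)\log|\Theta(P_\ff)^\sigma|^2=-12\,(25-\chi(5))\,L'(0,\overline\chi).$$
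\end{itemize}
\end{Fact}

Let $K/F$ be a nontrivial cyclic $p$-extension whose conductor $\ff$ is prime to $10$. Let $\rho\in\Gal(K/F)$ have order $p$, and put
$$u_K=\big(\N_{F(\ff)/K}\Theta(P_\ff)\big)^{\rho-1}.$$
This is a unit: if $\ff$ is a prime power then that prime is totally ramified in $K$, as $h_F=1$. The Galois module generated by $u_K$ does not depend on $\rho$. By Fact~\ref{Fact:units},
\begin{equation}\label{eq:kronecker}
\sum_{\sigma\in\Gal(K/F)}\overline\chi(\sigma)\log|u_K^\sigma|^2=-12\,(\chi(\rho)-1)(25-\chi(5))\,L'(0,\overline\chi)
\end{equation}
for faithful characters $\chi$ of $\Gal(K/F)$, and the sum is zero for the other characters. The right side is nonzero, so $u_K$ is not a root of unity.

\begin{prop}\label{prop:unit}
Let $p$ be odd and let $q>3$ be a prime that is a primitive root modulo $p^2$. Let $K/F$ be cyclic of degree $p^n$, with conductor prime to $10q$. If $q\mid h_K$, then for some field $F\subsetneq K'\subset K$ the unit $u_{K'}$ is a $q$th power in $K$.
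\end{prop}

\begin{proof}
Let $G=\Gal(K/F)$, let $I\subset\Z[G]$ be the augmentation ideal, and let $u_m$ be the unit attached to the subfield of degree $p^m$ over $F$. Since $q$ is unramified in $K$ we have $q\nmid w_K$, so $U=\OO_K^\times\otimes\Z_{(q)}$ is torsion-free.

Let $e_m\in\Z_{(q)}[G]$ be the sum of the idempotents of the characters of order $p^m$. Then $I\otimes\Z_{(q)}=\bigoplus_{m=1}^ne_m\Z_{(q)}[G]$. As $q$ is a primitive root modulo every power of $p$, the ring $e_m\Z_{(q)}[G]\simeq\Z_{(q)}[\mu_{p^m}]$ is a discrete valuation ring with uniformizer $q$.

The map $\ell(u)=\sum_{\sigma\in G}\log|u^\sigma|^2\,\sigma^{-1}$ is a $G$-isomorphism $\OO_K^\times\otimes\R\to I\otimes\R$. Its determinant, with respect to $\Z$-bases of the units modulo torsion and of $I$, is $\pm\Reg_K$. In particular $U=\bigoplus_{m=1}^ne_mU$, and $e_mU$ is free of rank one over $e_m\Z_{(q)}[G]$. We have $u_m\in e_mU$. Let $\theta:I\otimes\Z_{(q)}\to U$ be the $G$-map sending $e_m$ to $u_m$.

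By \eqref{eq:kronecker}, if $\chi$ has order $p^m$ then $\ell\circ\theta$ acts on the $\chi$-eigenline by $b_\chi L'(0,\overline\chi)$, where
$$b_\chi=-12\,p^{n-m}(\zeta-1)(25-\chi(5))$$
for a primitive $p$th root of unity $\zeta$. The product of the $b_\chi$ is a rational integer, and it is prime to $q$. Indeed, if $\chi(5)=1$ the last factor is $24$. Otherwise the reduction of $\chi(5)$ at a prime above $q$ has order divisible by $p$, so it does not lie in $\F_q$.

The class number formula gives $\prod_{\chi\neq1}L'(0,\chi)=4h_K\Reg_K/w_K$. Hence $\det\theta$ and $h_K$ have the same $q$-adic valuation. If $q\mid h_K$ then $\theta$ is not surjective, so some $u_m$ fails to generate $e_mU$ and therefore lies in $qU$. As $U/qU=\OO_K^\times/\OO_K^{\times q}$, this $u_m$ is a $q$th power.
\end{proof}

\subsection{Counting pairs of primes}

\begin{lemm}\label{lemm:wieferich}
For $q\in\PP$, the number of $p\in\PP\setminus\{q\}$ such that $\kappa_q(p)$ or $\kappa_q(\varpi_p)$ is divisible by $q$ is $O(X^{4/5})$.
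\end{lemm}

\begin{proof}
The condition $\kappa_q(x)\equiv0\bmod q$ defines a subgroup of index $q$ in $(\OO/\q^2)^\times$, and also in $(\Z/q^2)^\times$. Since $\N\q^2\leq X^4$, it holds for $O(X^4/q)$ Gaussian integers of norm at most $X^4$, and for $O(X^4/q)$ positive integers up to $X^4$. Products of four offending $\varpi_p$ with $p\equiv1\bmod4$ are of the first kind. Products of four offending rational primes are of the second. By unique factorization there are $O((X^4/q)^{1/4})$ offending primes, and $q>X^{9/10}$.
\end{proof}

The next proof uses Artin's conjecture on average over the base, as in Stephens \cite{Stephens}.

\begin{prop}\label{prop:pairs}
For $X$ large, at least $6\%$ of the pairs $(p,q)$ of distinct primes up to $X$ satisfy the following: $p,q\in\PP$, both are $1$ modulo $4$, each is a primitive root modulo the square of the other, $\p$ is inert in $F_{q,1}$, and $\q$ is inert in $F_{p,1}$.
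\end{prop}

\begin{proof}
Let $\PP_1$ be the set of $p\in\PP$ with $p\equiv1\bmod4$. For a Dirichlet character $\chi$ put $S(\chi)=\sum_{q\in\PP_1}\chi(q)$. The large sieve \cite[Theorem 7.13]{IK}, applied to $S(\chi)^2$, gives
$$\sum_{p\leq X}\ \sum_{\chi\bmod p,\ \chi\neq1}|S(\chi)|^4\ll X^4.$$
So for all but $O(X^{1/2})$ primes $p\in\PP_1$, every nontrivial $\chi$ modulo $p$ has $|S(\chi)|\leq X^{7/8}$. For such $p$, the proportion of $q\in\PP_1$ that are quadratic nonresidues modulo $p$ is $1/2+o(1)$. The proportion that are primitive roots is $\varphi(p-1)/(p-1)+o(1)$, because the indicator function of the primitive roots is a combination of characters whose coefficients have absolute sum at most $2^{\omega(p-1)}=X^{o(1)}$.

Write $\varphi(p-1)/(p-1)=\sum_{d\mid p-1}\mu(d)/d$. Using the Siegel--Walfisz theorem for $d\leq(\log X)^2$ and the trivial bound for larger $d$, we see that its mean over $\PP_1$ tends to
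$$\alpha=\frac12\prod_{r>2\text{ prime}}\Big(1-\frac1{r(r-1)}\Big)=0.3739\ldots$$

Thus the pairs in $\PP_1^2$ with $q$ a primitive root modulo $p$ have proportion $\alpha+o(1)$, and so do those with $p$ a primitive root modulo $q$. By quadratic reciprocity both sets lie in the set where $(q/p)=-1$, which has proportion $1/2+o(1)$. Their intersection has proportion at least $2\alpha-1/2+o(1)$. By Lemma~\ref{lemm:wieferich}, passing to the moduli $p^2$ and $q^2$ and imposing the two inertness conditions removes only $O(X^{9/5})$ pairs. Finally, $\PP_1^2$ is asymptotically a quarter of all pairs, and $(2\alpha-1/2)/4>0.061$.
\end{proof}

\section{Keeping the other primes out of the class number}

It remains to arrange condition (ii) of Corollary~\ref{coro:compositum}. For two primes, Proposition~\ref{prop:unit} reduces this to a statement about each of the fields in \eqref{eq:subfields}.

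\subsection{The untwisted layers}

We use the following theorem of Amoroso and Zannier \cite{AZ}.

\begin{Fact}\label{Fact:AZ}
There is a constant $c>0$ such that $\hgt(v)\geq c$ for every nonzero $v$ in the maximal abelian extension of $F$ that is not a root of unity.
\end{Fact}

\begin{prop}\label{prop:untwisted}
There is an absolute constant $C_0$ with the following property. Let $p>5$ with $p\equiv1\bmod4$, let $q>C_0\sqrt p\log p$, and let $m\geq1$. Then $u_{F_{p,m}}$ is not a $q$th power in any abelian extension of $F$.
\end{prop}

\begin{proof}
Put $u=u_{F_{p,m}}$. A $q$th root of $u$ has height $\hgt(u)/q$ and is not a root of unity. By Fact~\ref{Fact:AZ} it is enough to show $\hgt(u)\ll\sqrt p\log p$. All implied constants in this proof are absolute.

Let $G=\Gal(F_{p,m}/F)$, $d=p^m$ and $M=p^{m+1}=\N\p^{m+1}$. For faithful $\chi$ the functional equation gives $|L'(0,\overline\chi)|=\sqrt M\,|L(1,\chi)|/\pi$. As $u$ is a unit, $\hgt(u)=\frac1{2d}\sum_{\sigma\in G}\big|\log|u^\sigma|\big|$. By Cauchy--Schwarz, Parseval and \eqref{eq:kronecker},
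\begin{equation}\label{eq:height}
\hgt(u)^2\ll\frac1{d^2}\sum_{\chi\text{ faithful}}|L'(0,\overline\chi)|^2\ll p\cdot\frac1d\sum_{\chi\text{ faithful}}|L(1,\chi)|^2.
\end{equation}

The ideal $\p^{m+1}$ is a square lattice of side $\sqrt M$, and a nontrivial $\chi$ sums to zero over each of its cells. Counting the cells that meet a circle, we find $\sum_{\N\fa\leq y}\chi(\fa)\ll\sqrt{My}$ for $y\geq M/4$. Partial summation then yields
$$L(1,\chi)=\sum_{\sigma\in G}\chi(\sigma)T(\sigma)+O(1),\qquad T(\sigma)=\sum_{\N\fa<M/4,\ \fa\mapsto\sigma}\frac1{\N\fa},$$
where $\fa$ runs over the integral ideals prime to $\p$ with Artin symbol $\sigma$.

Gaussian integers of norm less than $M/4$ are pairwise incongruent modulo $\p^{m+1}$, and $\sigma$ corresponds to $p-1$ residue classes. So $T(\sigma)$ has fewer than $p$ terms. Write $T=T_1+T_2$, according as $\N\fa\leq p$ or $\N\fa>p$. Then
$$\sum_\sigma T_1(\sigma)^2\leq\Big(\sum_{\N\fa\leq p}\frac1{\N\fa}\Big)^2\ll(\log p)^2,\qquad\sum_\sigma T_2(\sigma)^2\leq p\sum_{\N\fa>p}\frac1{\N\fa^2}\ll1.$$
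By Parseval again, the right side of \eqref{eq:height} is $O(p(\log p)^2)$.
\end{proof}

\subsection{The twisted layers}

In this subsection $p,q>5$ are distinct primes, both $1$ modulo $4$. Fix an embedding $\overline F\subset\overline\Q_q$ inducing $\q$. Let $W$ be the ring of integers of the maximal unramified extension of $\Q_q$, with Frobenius automorphism $\Fr$. Define a homomorphism $\delta:W^\times\to\overline\F_q$ by
$$\Fr(w)/w^q\equiv1+q\,\delta(w)\mod q^2.$$
It vanishes on $q$th powers.

The reduction $\overline E$ of $E$ at $\q$ is ordinary, with geometric endomorphism ring $\OO$. Torsion points of order prime to $q$ are defined over $W$, and we identify them with their reductions. The ring $\OO_\p=\Z_p$ acts on $E[\p^\infty]\simeq\Q_p/\Z_p$.

\begin{lemm}\label{lemm:g}
There is a function $g\in\F_q(\overline E)$, regular outside $\overline E[5]$ and with a pole at the origin, such that $\delta(\Theta(P))=g(P)$ for all torsion points $P\notin E[5]$ of order prime to $q$.
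\end{lemm}

\begin{proof}
Let $\nu\in\OO$ be the endomorphism reducing to the Frobenius of $\overline E$. The latter is inseparable, so $\nu\in q\Z_q$. Let $\mathcal E/\Z_q$ be the smooth model of $E$. The function $\Theta$ is a unit on $\mathcal U=\mathcal E\setminus\mathcal E[5]$. The open set $\mathcal V=\mathcal U\cap\nu^{-1}(\mathcal U)$ has special fiber $\overline E\setminus\overline E[5]$, and on this fiber $\Theta\circ\nu$ and $\Theta^q$ agree. Hence
$$(\Theta\circ\nu)/\Theta^q=1+q\tilde g$$
with $\tilde g$ regular on $\mathcal V$. Let $g$ be the reduction of $\tilde g$. A point $P$ as in the statement lies in $\mathcal V(W)$. It satisfies $\Fr(P)=\nu P$, since both sides have the same reduction. So $\delta(\Theta(P))=g(P)$.

Write $d\Theta/\Theta=f\omega$, where $\omega$ generates the invariant differentials on $\mathcal E$. Take logarithmic derivatives in the displayed equation, divide by $q$ and reduce. As $\nu^*\omega=\nu\omega$, we obtain
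$$dg=\big(\overline{(\nu/q)}\ \overline f^{\,q}-\overline f\,\big)\,\overline\omega.$$
The reduction of $\Theta$ vanishes to order $288$ at the origin, and $q\nmid288$. So $\overline f$ has a simple pole there. Therefore $dg$, and hence $g$, has a pole at the origin.
\end{proof}

Let $\eta_1=1,\eta_2,\dots,\eta_e\in\Z_p^\times$ represent $\mu_{p-1}/\mu_4$. The following is a form of Sinnott's independence lemma (compare \cite{Sinnott,Lamplugh}).

\begin{lemm}\label{lemm:sinnott}
Let $G_1,\dots,G_e\in\overline\F_q(\overline E)$ be regular on $E[\p^\infty]$. Suppose that for infinitely many $m$ the sum $\sum_jG_j(\eta_jQ)$ vanishes for all $Q$ in some coset of $E[\p^m]$ in $E[\p^\infty]$. Then $G_1$ has no pole.
\end{lemm}

\begin{proof}
Put $\iota(Q)=(\eta_1Q,\dots,\eta_eQ)\in\overline E^{\,e}$. As $E[\p^\infty]$ is divisible, the Zariski closure $Z$ of its image is an abelian subvariety. The projections $\mathrm{pr}_j:Z\to\overline E$ are surjective, so $\Phi=\sum_jG_j\circ\mathrm{pr}_j$ is a rational function on $Z$.

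Let $V$ be the closure of the set of points $\iota(Q)$ at which $\Phi$ vanishes. The closed sets $\{z\in Z:z+\iota(E[\p^m])\subset V\}$ decrease with $m$, and by hypothesis they are nonempty. Since $Z$ is noetherian they have a common point $z$. Then $V$ contains the dense set $z+\iota(E[\p^\infty])$, so $\Phi=0$.

Suppose $G_1$ has a pole. Then $G_1\circ\mathrm{pr}_1$ has a pole along a translate of $Z'$, the reduced identity component of $\ker\mathrm{pr}_1$. Some $G_j\circ\mathrm{pr}_j$ with $j\neq1$ must have a pole along the same divisor, so $\mathrm{pr}_j(Z')=0$. Thus $\mathrm{pr}_1$ and $\mathrm{pr}_j$ both induce isogenies from the elliptic curve $Z/Z'$ to $\overline E$. Using the dual of the first, we find nonzero $\beta,\beta'\in\OO$ with $\beta\,\mathrm{pr}_1=\beta'\,\mathrm{pr}_j$. Evaluating on $\iota(E[\p^\infty])$ gives $\beta=\beta'\eta_j$ in $\Z_p$. So $\eta_j$ is a root of unity in $F$, that is $\eta_j\in\mu_4$, a contradiction.
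\end{proof}

\begin{prop}\label{prop:twisted}
Let $\psi$ be a ray class character of $F$ of order $p^a>1$, with conductor $\fm$ prime to $10pq$. Let $K_n$ be the field cut out by $\psi\chi_{p,n}$. For all sufficiently large $n$, the unit $u_{K_n}$ is not a $q$th power in any abelian extension of $F$ unramified at $q$.
\end{prop}

\begin{proof}
Let $n\geq2a$. The conductor of $K_n$ is $\ff=\fm\p^{n+1}$, and $(\OO/\ff)^\times=(\OO/\fm)^\times\times(\Z/p^{n+1})^\times$. For $c\in\Z/p^a$ we have $\chi_{p,n}(1+cp^{n+1-a})=\exp(2\pi ic/p^a)$. For $\beta\in(\OO/\fm)^\times$ define $c(\beta)\in\Z/p^a$ by $\psi(\beta)=\exp(-2\pi ic(\beta)/p^a)$. Then $\Gal(F(\ff)/K_n)$ is represented without repetition by the elements
$$\big(\beta,\ \eta_j(1+c(\beta)p^{n+1-a})\big),\qquad\beta\in(\OO/\fm)^\times,\quad1\leq j\leq e.$$
We may take $\rho=(1,1+p^n)$ in the definition of $u_{K_n}$.

Fix generators $R$ of $E[\fm]$ and $T$ of $E[\p^a]$. Let $Q\in E[\p^{n+1}]$ be any point with $p^{n+1-a}Q=T$. These $Q$ form a coset of $E[\p^{n+1-a}]$. The point $R+Q$ generates $E[\ff]$, so by Fact~\ref{Fact:units}(a)
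$$\prod_{j=1}^e\ \prod_{\beta}\ \frac{\Theta\big(\eta_jQ+\beta R+\eta_j(c(\beta)+p^{a-1})T\big)}{\Theta\big(\eta_jQ+\beta R+\eta_jc(\beta)T\big)}$$
is a conjugate of $u_{K_n}$ over $F$. By Lemma~\ref{lemm:g} its image under $\delta$ is $\sum_jG_j(\eta_jQ)$, where
$$G_j(z)=\sum_\beta\Big[g\big(z+\beta R+\eta_j(c(\beta)+p^{a-1})T\big)-g\big(z+\beta R+\eta_jc(\beta)T\big)\Big].$$
The $G_j$ do not depend on $n$. They are regular on $E[\p^\infty]$, because $\beta R$ is nonzero of order prime to $5p$. The points by which $g$ is translated in $G_1$ are pairwise distinct and have order prime to $5q$. So the terms of $G_1$ have disjoint, nonempty sets of poles, and $G_1$ has a pole.

If $u_{K_n}$ is a $q$th power in an abelian extension of $F$ unramified at $q$, then all its conjugates over $F$ are $q$th powers in $W^\times$. In that case $\sum_jG_j(\eta_jQ)$ vanishes on a coset of $E[\p^{n+1-a}]$. By Lemma~\ref{lemm:sinnott} this happens for only finitely many $n$.
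\end{proof}

\subsection{Two primes}

\begin{Theorem}\label{thm:criterion}
Let $p,q>5$ be distinct primes, both $1$ modulo $4$. Assume that
\begin{itemize}
\item each is a primitive root modulo the square of the other,
\item $\p$ is inert in $F_{q,1}$ and $\q$ is inert in $F_{p,1}$,
\item $q>C_0\sqrt p\log p$ and $p>C_0\sqrt q\log q$.
\end{itemize}
Then for every finite abelian $\{p,q\}$-group $A$ and all large $n$, there is a cyclic extension $K/F$ of degree $(pq)^n$ with $\Cl_K(\{p,q\})\simeq A$.
\end{Theorem}

\begin{proof}
Write $A=A_p\oplus A_q$. By Chebotarev's theorem we may choose the primes $\fl_j=(\lambda_j)$ for $A_p$ to satisfy both \eqref{eq:lambda} and $\lambda_j\equiv1+q\bmod q^2$. They are then prime to $q$ and inert in $F_{q,1}$. They are prime to $10$, as their norms are $1$ modulo $p$. Fix $\psi$ as in \S\ref{sub:diagonal}, and let $K_p$ be cut out by $\psi\chi_{p,n}$.

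Consider the fields $K'$ listed in \eqref{eq:subfields}. If $K'=F_{p,m}$, then $u_{K'}$ is not a $q$th power in $K_p$ by Proposition~\ref{prop:untwisted}. For large $n$ the same holds for the remaining $K'$, by Proposition~\ref{prop:twisted} applied to the finitely many characters $\psi^{p^s}$, $0\leq s<a$. Proposition~\ref{prop:unit} now gives $q\nmid h_{K_p}$.

Exchanging $p$ and $q$, we obtain $K_q$ of degree $q^n$ with $p\nmid h_{K_q}$, for all large $n$. Corollary~\ref{coro:compositum} applies to $K=K_pK_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $X$ large, the two inequalities in Theorem~\ref{thm:criterion} hold for all $p,q\in\PP$. Proposition~\ref{prop:pairs} supplies the other conditions.
\end{proof}

\subsection{Many primes}

We need the Siegel--Walfisz theorem for $F$ (see \cite{Mitsui}).

\begin{Fact}\label{Fact:SW}
Fix $D>0$. As $Y\to\infty$, each ray class modulo $\fm$ contains
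$$(1+o(1))\,\frac{Y}{2\,[F(\fm):F]\log Y}$$
prime ideals of norm in $(Y/2,Y]$, uniformly for $\N\fm\leq(\log Y)^D$.
\end{Fact}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Implied constants may depend on $k$ and $b$. Put $\epsilon=1/(2k^2)$. Discarding $O(X^{k-1/10})$ sets, we may assume $\Sigma\subset\PP$.

\smallskip\noindent
\underline{The fields.} Let $Y=\exp(X^{1/10})$ and $p\in\PP$. Consider the primes $(\lambda)$ of norm in $(Y/2,Y]$ with $\lambda\equiv(1+pi)/(1-pi)\bmod p^{b+1}$. For $q\in\PP\setminus\{p\}$, Fact~\ref{Fact:SW} with $\fm=p^{b+1}\q^2$ shows that the proportion of them split in $F_{q,1}$ is $(1+o(1))/q$, uniformly in $p$ and $q$. Since $\sum_{q\in\PP}1/q$ tends to $\log(10/9)<1/2$, at least half of them are inert in $F_{q,1}$ for every $q\in\PP$. Fix $b$ such primes.

For each abelian group $A_p$ of order dividing $p^b$, construct $K_p$ as in \S\ref{sub:diagonal}, with $n=2b+1$ and with the $\fl_j$ taken among these $b$ primes. This attaches to $p$ a list of $O(1)$ fields, which does not depend on $\Sigma$. Their conductors $\ff$ satisfy $\log\N\ff\ll X^{1/10}$.

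\smallskip\noindent
\underline{Discarding bad pairs.} We discard $\Sigma$ if it contains distinct primes $p,r$ for which one of the following holds:
\begin{itemize}
\item $\kappa_p(r)$ or $\kappa_p(\varpi_r)$ is divisible by $p$. By Lemma~\ref{lemm:wieferich} there are $O(X^{9/5})$ such pairs.
\item $\ord_p(r)<pX^{-\epsilon}$. Given $p$, this puts $r$ in one of at most $\tau(p-1)pX^{-\epsilon}$ classes modulo $p$, where $\tau$ counts divisors. There are $O(X^{2-\epsilon/2})$ such pairs.
\item $\gcd(p-1,r-1)>X^\epsilon$. There are at most $\sum_{d>X^\epsilon}(X/d)^2\ll X^{2-\epsilon}$ such pairs.
\item $p\mid r-1$. There are $O(X^{11/10})$ such pairs.
\end{itemize}
This removes $O(X^{k-\epsilon/2})$ sets. The remaining ones satisfy condition (i) of Corollary~\ref{coro:compositum}.

Let $\Sigma$ be one of them, let $r\in\Sigma$, and let $m=\prod p^{e_p}$, with $e_p\geq1$, be a product over some of the other primes of $\Sigma$. Then $\ord_{p^{e_p}}(r)=p^{e_p-1}\ord_p(r)\geq p^{e_p}X^{-\epsilon}$, and any two of these orders have greatest common divisor at most $X^\epsilon$. The least common multiple of a list of positive integers is at least their product divided by the product of their pairwise greatest common divisors. Hence
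\begin{equation}\label{eq:order}
\ord_m(r)\geq mX^{-k^2\epsilon}=mX^{-1/2}.
\end{equation}

\smallskip\noindent
\underline{Discarding divisors of class numbers.} Fix $k-1$ primes of $\PP$. Let $B$ be a compositum of fields, one from the list of each of these primes. There are $O(1)$ choices of $B$. We bound the number of $r\mid h_B$ that complete the $k-1$ primes to a set $\Sigma$ not yet discarded.

Given such an $r$, let $B'$ be minimal among the fields between $F$ and $B$ with $r\mid h_{B'}$, and put $m=[B':F]>1$. As $r\nmid m$, the invariants in $\Cl_{B'}[r]$ of a subgroup of $\Gal(B'/F)$ form the $r$-torsion of the class group of its fixed field. By minimality, only faithful characters of the cyclic group $\Gal(B'/F)$ occur in $\Cl_{B'}[r]\otimes\overline\F_r$. So $\Cl_{B'}[r]$ has dimension at least $\ord_m(r)$. By \eqref{eq:order}, the exponent of $r$ in $h_{B'}$ is at least $mX^{-1/2}$.

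On the other hand, every ideal class of $B'$ contains an integral ideal of norm at most $|d_{B'}|^{1/2}$, so $h_{B'}\leq|d_{B'}|\,\zeta(2)^{2m}$. The conductor-discriminant formula then gives $\log h_{B'}\ll mX^{1/10}$. Each $B'$ therefore accounts for $O(X^{3/5})$ primes $r$, and there are $O(1)$ fields $B'$. Summing over the $k-1$ primes, we discard $O(X^{k-2/5})$ further sets.

\smallskip
Every remaining $\Sigma$ satisfies both conditions of Corollary~\ref{coro:compositum}, for every $A$ of order dividing $\prod_{p\in\Sigma}p^b$. In total we have discarded $O(X^{k-\epsilon/2})$ sets, and $\epsilon/2=1/(4k^2)$.
\end{proof}

\end{document}
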